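# A short proof that manifolds of K3^[n]-type have no maximal involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billi, Fu, Grossi and Kharlamov proved that for $n\ge2$ no non-trivial holomorphic or anti-holomorphic involution of a hyper-Kähler manifold of K3$^{[n]}$-type attains equality in the Smith inequality. We deduce this from one divisibility relation on the Hilbert scheme of an elliptic K3 surface, followed by linear algebra modulo 4. The argument is the same for every $n$, and it shows that any maximal smooth involution acts on $H^2$ as $\pm\mathrm{id}$. We also give a short proof of the same authors' criterion for the maximality of natural involutions on Hilbert schemes of surfaces.

## 1. Introduction

A smooth involution $\sigma$ of a closed manifold $X$ satisfies the Smith inequality
$$\dim H^*(X^\sigma,\mathbb F_2)\le \dim H^*(X,\mathbb F_2).$$
It is called *maximal* if equality holds. We give a new proof of the following theorem.

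**Theorem 1** ([BFGK, Theorem 1.4, Corollary 1.5, Theorem 1.6]). *Let $X$ be a hyper-Kähler manifold of K3$^{[n]}$-type with $n\ge2$. No anti-holomorphic involution of $X$ is maximal. No non-trivial holomorphic involution of $X$, symplectic or anti-symplectic, is maximal.*

### Previous work

Kharlamov and Răsdeaconu [KR1] discovered that Hilbert squares of maximal real K3 surfaces are not maximal. Their recent paper [KR2] treats Hilbert squares of higher-dimensional varieties. Fu [Fu] asked whether a compact hyper-Kähler manifold of dimension at least 4 can have a maximal real structure. Theorem 1 is proved in [BFGK], where the anti-symplectic case for $n=2$ is credited to Kharlamov. I know of no other proof for general $n$.

For anti-symplectic involutions, the proof in [BFGK] sorts the eigenlattices in $H^2$ into four cases.

- Two cases use Eichler's criterion, Markman's determination of the monodromy group of $S^{[n]}$, the action of its Zariski closure on Nakajima operators, and the Li–Qin–Wang integral basis.
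- The other two use Markman's identification of $H^4/\mathrm{Sym}^2H^2$ with the Mukai lattice [Ma].

Real structures are then treated by hyper-Kähler rotation. Symplectic involutions are treated by their deformation classification, due to Kamenova, Mongardi and Oblomkov.

### What is new

Our proof of Theorem 1 uses none of these results, and it does not use the Beauville–Bogomolov form. It rests on the following statement about the cohomology ring alone.

**Theorem 2.** *Let $S$ be a K3 surface, let $n\ge2$, and put $H=H^*(S^{[n]},\mathbb Z)/\mathrm{torsion}$. Let $g$ be an automorphism of the graded ring $H$ such that $g^2=1$ and $(g-1)H\subset 2H$. Then $g=\pm\mathrm{id}$ on $H^2$.*

Here $g$ is not assumed to be a monodromy operator or to respect a Hodge structure.

As in [BFGK], the obstruction to maximality is a non-trivial action modulo 2. They detect it on degree-4 classes, notably the class $\mathfrak m_{1,1}$ of Qin and Wang [QW], and most of their work goes into finding how an unknown involution acts on those classes. We use a related integral class which is a *polynomial in degree-2 classes* with rational coefficients. The action of any ring automorphism on it is then evident.

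Sections 2 and 3 prove Theorems 1 and 2. Section 4 is independent of Section 3 and reproves the other main result of [BFGK].

## 2. Standard facts

Let $S$ be a K3 surface. Write $\Lambda=H^2(S,\mathbb Z)\cong U^3\oplus E_8(-1)^2$, with intersection form $\langle\ ,\ \rangle$. Let $O^+(\Lambda)$ be the group of isometries preserving the orientation of positive 3-spaces.

**(F1) Smith theory** [tD, Ch. III, Proposition 4.16]. Let $G=\mathbb Z/2$ act on $X$ through $\sigma$. Then $\sigma$ is maximal if and only if the restriction $H^*_G(X,\mathbb F_2)\to H^*(X,\mathbb F_2)$ is onto. In that case $\sigma^*$ is the identity on $H^*(X,\mathbb F_2)$, so $\sigma^*x-x$ is divisible by 2 for every integral class $x$.

**(F2) Second cohomology** [Be1], [EGL]. For $n\ge 2$ we have $H^2(S^{[n]},\mathbb Z)=\Lambda\oplus\mathbb Z\delta$, where $2\delta$ is the class of the exceptional divisor. Here $\alpha\in\Lambda$ is identified with the pull-back of the class on the symmetric product $S^{(n)}$ that lifts to $\sum_i\mathrm{pr}_i^*\alpha$ on $S^n$. For a line bundle $L$ on $S$, the rank $n$ bundle $L^{[n]}$ with fibres $H^0(\xi,L|_\xi)$ has first Chern class $c_1(L)-\delta$.

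**(F3) Deformations of K3 surfaces** [Hu, Ch. 7, Theorem 1.1 and Proposition 5.5]. All K3 surfaces are deformation equivalent, and the monodromy group of a K3 surface is $O^+(\Lambda)$. Taking relative Hilbert schemes (Douady spaces) of families of K3 surfaces, we see that every element of $O^+(\Lambda)$ extends to a graded ring automorphism of $H^*(S^{[n]},\mathbb Z)$ fixing $\delta$.

**(F4) Faithfulness** [Be2, Proposition 10], [HT, Theorem 2.1]; see also [Mo, Lemma 1.2]. A holomorphic automorphism of a manifold of K3$^{[n]}$-type that acts trivially on $H^2$ is the identity. This is needed only for symplectic involutions.

Call a pair $(f,r)$ of vectors in $\Lambda$ a *frame* if
$$\langle f,f\rangle=0,\qquad \langle f,r\rangle=1,\qquad \langle r,r\rangle=-2 .$$
A frame spans a copy of $U$. Its orthogonal complement $N$ is even and unimodular of signature $(2,18)$, so $N\cong U^2\oplus E_8(-1)^2$ [Se, Ch. V].

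**Lemma 3.**

1. *The group $O^+(\Lambda)$ acts transitively on frames.*
2. *If $f$ is primitive and isotropic, the vectors $r$ for which $(f,r)$ is a frame span $\Lambda$.*
3. *The primitive isotropic vectors span $\Lambda$.*

*Proof.* (1) Two frames have isometric complements, so an isometry of $\Lambda$ takes one to the other. If necessary, correct the orientation by acting as $-1$ on a summand $U$ of $N$.

(2) By unimodularity there is an $x$ with $\langle x,f\rangle=1$. Then $r=x-(1+\frac12\langle x,x\rangle)f$ completes $f$ to a frame. So does $r_\nu=r+\nu-\frac12\langle\nu,\nu\rangle f$ for every $\nu\in N$. If $\langle\nu,\nu'\rangle=1$, then $r_\nu+r_{\nu'}-r_{\nu+\nu'}-r=f$. Thus the span contains $r$ and $f$, and hence also $N$.

(3) For every frame, $r=(r+f)-f$ is a difference of primitive isotropic vectors. Apply (2). ∎

## 3. Proof of Theorems 1 and 2

By (F3) we may take $S$ to be an elliptic K3 surface $p:S\to\mathbb P^1$ with a section $R$. The fibre class $f_0$ and the class $r_0=[R]$ form a frame. We view $H$ inside $H^*(S^{[n]},\mathbb Q)$. Put
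$$\eta=\frac{\delta}{n-1},$$
and for $r\in\Lambda$ define a linear form on $H^2(S^{[n]},\mathbb Q)$ by
$$\ell_r(\alpha+t\eta)=\langle\alpha,r\rangle+t\qquad(\alpha\in\Lambda_{\mathbb Q},\ t\in\mathbb Q).$$
It takes integer values on $H^2$.

The map $p$ induces a morphism
$$\pi:S^{[n]}\to \mathrm{Sym}^n\mathbb P^1=\mathbb P^n .$$
If $h$ is the hyperplane class, then $\pi^*h=f_0$. The subvariety $P=R^{[n]}\subset S^{[n]}$ maps isomorphically to $\mathbb P^n$.

### Step 1. An integral class

**Lemma 4.** *The class*
$$z=\tfrac12\,f_0^{\,n-1}(f_0-\eta)$$
*lies in $H$. Moreover, $x|_P=\ell_{r_0}(x)\,h$ for every $x\in H^2(S^{[n]},\mathbb Q)$.*

*Proof.* Let $L=p^*\mathcal O(n-1)$. Consider the evaluation map between bundles of rank $n$,
$$H^0(\mathbb P^1,\mathcal O(n-1))\otimes\mathcal O_{S^{[n]}}\longrightarrow L^{[n]} .$$
It is bijective at $\xi$ whenever $p$ embeds $\xi$ in $\mathbb P^1$, because a non-zero binary form of degree $n-1$ cannot vanish on a subscheme of length $n$. Its determinant therefore cuts out an effective divisor $D$ that is disjoint from $P$ and satisfies $\pi(D)\subset\Delta$. Here $\Delta\subset\mathbb P^n$ is the discriminant, the locus of binary forms with a repeated root. By (F2),
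$$[D]=(n-1)f_0-\delta=(n-1)(f_0-\eta).$$

The discriminant is an irreducible hypersurface of degree $2n-2$. By irreducibility, evaluation on $[\Delta]$ identifies $H^{2n-2}(\Delta,\mathbb Z)$ with $\mathbb Z$. So $h^{n-1}|_\Delta$ is divisible by $2n-2$. Pulling back by $\pi$, the restriction of $f_0^{n-1}$ to the support of $D$ is divisible by $2n-2$. By the projection formula, so is $f_0^{n-1}[D]$. The quotient is $z$.

For $\alpha\in\Lambda$ we have $\alpha|_P=\langle\alpha,r_0\rangle h$, as one sees by pulling back to $R^n$. Since $D\cap P=\emptyset$, we also have $\eta|_P=f_0|_P=h$. ∎

### Step 2. A congruence modulo 4

Let $g$ be as in Theorem 2. From now on, congruences are taken over $\mathbb Z_{(2)}$, the ring of rational numbers with odd denominator. Thus $x\equiv y \pmod 4$ means $x-y\in4\mathbb Z_{(2)}$ for rational numbers, and $x-y\in4\Lambda\otimes\mathbb Z_{(2)}$ for vectors in $\Lambda_{\mathbb Q}$.

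**Lemma 5.** *For every frame $(f,r)$,*
$$\ell_r\big(g(f-\eta)\big)\equiv0\pmod 4. \tag{1}$$

*Proof.* First take the frame $(f_0,r_0)$. By Lemma 4 we have $z\in H$ and $z|_P=0$. Since $gz-z\in2H$, the number
$$\int_P gz=\tfrac12\,\ell_{r_0}(gf_0)^{\,n-1}\;\ell_{r_0}\big(g(f_0-\eta)\big)$$
is an even integer. Since $gf_0-f_0\in2H$ and $\ell_{r_0}(f_0)=1$, the integer $\ell_{r_0}(gf_0)$ is odd. This gives (1).

For a general frame, Lemma 3(1) and (F3) give an automorphism $m$ of $H$ that fixes $\eta$ and acts on $\Lambda$ by an isometry taking $(f_0,r_0)$ to $(f,r)$. Then $m^{-1}gm$ satisfies the hypotheses of Theorem 2, and $\ell_{r_0}\circ m^{-1}=\ell_r$. Apply the first case to $m^{-1}gm$. ∎

### Step 3. Linear algebra

*Proof of Theorem 2.* Write
$$g\alpha=A\alpha+b(\alpha)\eta\quad(\alpha\in\Lambda),\qquad g\eta=c+d\eta ,$$
with $A\in\mathrm{End}(\Lambda)$, $b\in\mathrm{Hom}(\Lambda,\mathbb Z)$, $c\in\Lambda_{\mathbb Q}$ and $d\in\mathbb Z$. Since $\langle f,r\rangle=1$, congruence (1) reads
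$$\big\langle (A-d)f+b(f)f-c,\ r\big\rangle\equiv0\pmod4 .$$
By Lemma 3(2) and unimodularity, every primitive isotropic $f$ therefore satisfies
$$(A-d)f+b(f)f\equiv c\pmod 4. \tag{2}$$

Complete such an $f$ to a frame. In its complement $N$, choose isotropic vectors $e,e'$ with $\langle e,e'\rangle=1$. The vectors $e$, $e'$, $f+e$ and $f+e'$ are primitive and isotropic. Subtract (2) for $f$ and for $e$ from (2) for $f+e$, and do the same with $e'$. This gives
$$b(f)e+b(e)f\ \equiv\ -c\ \equiv\ b(f)e'+b(e')f\pmod 4. \tag{3}$$

Pairing the two outer terms with $e'$ gives $b(f)\equiv0$. By Lemma 3(3), $b\equiv0$ on all of $\Lambda$. Then (3) gives $c\equiv0$. Now (2) and Lemma 3(3) give $A\equiv d\cdot\mathrm{id}$. Hence
$$(g-d)M\subset4M,\qquad\text{where } M=(\Lambda\oplus\mathbb Z\eta)\otimes\mathbb Z_{(2)} .$$

If $\varepsilon=\pm1$ is an eigenvalue of $g$ on $H^2$, an eigenvector in $M\setminus2M$ shows that $\varepsilon\equiv d\pmod4$. So only one of the two eigenvalues occurs. As $g^2=1$, we get $g=\pm\mathrm{id}$ on $H^2$. ∎

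The last paragraph is Minkowski's classical argument on torsion in congruence subgroups.

*Proof of Theorem 1.* Let $\sigma$ be a maximal involution of $X$. Since $X$ is diffeomorphic to $S^{[n]}$, (F1) and Theorem 2 show that $\sigma^*=\pm\mathrm{id}$ on $H^2(X,\mathbb C)$.

An anti-holomorphic involution exchanges the lines $H^{2,0}$ and $H^{0,2}$, so it does not act as a scalar. A holomorphic involution fixes the non-zero class $\omega+\sigma^*\omega$, where $\omega$ is a Kähler class, so the sign must be $+$. This rules out anti-symplectic involutions. A symplectic involution acting trivially on $H^2$ is the identity by (F4). ∎

**Remark (degrees 2 and 4 suffice).** In Theorem 2 it is enough to assume that $g$ is trivial modulo 2 on $H^2$ and $H^4$. This recovers the refinement [BFGK, Theorem 8.1].

Indeed, we only used that the conjugates $m^{-1}gm$ fix $f_0$ and $z$ modulo 2. So it suffices to show that $z\in f_0^{n-2}H^4$. The normalization of $\Delta$ is $\mathbb P^1\times\mathbb P^{n-2}$, mapped by $(t,E)\mapsto2t+E$. On it $h=2x+y$, where $x,y$ are the hyperplane classes of the factors, and so $h^{n-1}=(2n-2)\,x\,h^{n-2}$.

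Let $D_i$ be a component of $D$. If $D_i$ does not dominate $\Delta$, then $f_0^{n-1}[D_i]=0$. Otherwise its normalization maps to $\mathbb P^1\times\mathbb P^{n-2}$. Pulling back $x$ and pushing forward to $S^{[n]}$ gives a class $w_i\in H^4$ with $f_0^{n-1}[D_i]=(2n-2)f_0^{n-2}w_i$. Summing over the components with their multiplicities proves the claim.

## 4. Natural involutions on Hilbert schemes of surfaces

**Theorem 6** ([BFGK, Theorems 1.8 and 1.9]). *Let $S$ be a smooth connected projective surface with $H^1(S,\mathbb F_2)=0$, and let $n\ge2$. Let $\sigma$ be a holomorphic or anti-holomorphic involution of $S$, and put $\varepsilon=1$ or $\varepsilon=-1$ accordingly. The induced involution of $S^{[n]}$ is maximal if and only if $\sigma$ is maximal and $\sigma^*=\varepsilon\cdot\mathrm{id}$ on $H^2(S,\mathbb Z)/\mathrm{torsion}$.*

The hypothesis implies that $H^*(S,\mathbb Z)$ has no 2-torsion. Odd torsion is disregarded, as in [BFGK, Remark 6.1].

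For a maximal real structure, the condition $\sigma^*=-\mathrm{id}$ means that $S^\sigma$ is connected. To see this, add the Smith equality to the Lefschetz formula, which gives $4b_0(S^\sigma)=4+2\dim H^2(S,\mathbb Q)^\sigma$.

Sufficiency for real structures is an earlier theorem of Fu [Fu, Theorem 8.1]. We quote it, as [BFGK] does, and prove the three implications established in [BFGK].

Part (a) below uses equivariant correspondences in the manner of [Fu]. It replaces the analysis of free involutions in [BFGK, §5], which requires the Enriques–Kodaira classification and the Kalinin spectral sequence. Part (b) follows the idea of [BFGK, §6], with Wu's formula in place of the integral basis theorem.

*Proof.* Put $X=S^{[n]}$. The nested Hilbert scheme $Y=S^{[n-1,n]}$ is smooth and irreducible of dimension $2n$ [Ch], [EGL]. It has a projection $\psi:Y\to X$ and a residual point map $\rho:Y\to S$. Both commute with the induced involutions, all of which we denote by $\sigma$.

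Put $\mu=\psi_*\rho^*$. The map $(\psi,\rho)$ is birational onto the universal subscheme. So, rationally, $\mu(\gamma)$ is the pull-back from $S^{(n)}$ of the symmetric class $\sum_i\gamma_i$, where $\gamma_i=\mathrm{pr}_i^*\gamma$.

**(a) If $X$ is maximal, then $S$ is maximal.** A non-zero class in $H^2(S,\mathbb F_2)$ lifts to an integral class $\alpha$ that takes an odd value on some 2-cycle. Adding $n-1$ distinct fixed points away from this cycle gives a 2-cycle in $X$ on which $\mu(\alpha)$ takes the same value. So $\mu$ is injective on $H^2(S,\mathbb F_2)$. Its Poincaré adjoint
$$\rho_*\psi^*:H^{4n-2}(X,\mathbb F_2)\to H^2(S,\mathbb F_2)$$
is therefore onto.

Pull-backs and Gysin maps of equivariant maps lift to equivariant cohomology with $\mathbb F_2$-coefficients. By (F1) for $X$, the image of $H^*_G(S,\mathbb F_2)$ in $H^*(S,\mathbb F_2)$ thus contains $H^2(S,\mathbb F_2)$. This group is non-zero because $S$ is projective, so its products span $H^4(S,\mathbb F_2)$ by Poincaré duality. The image is a subring and the odd cohomology vanishes. Hence the image is everything, and $S$ is maximal.

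**(b) If $X$ is maximal, then $\sigma^*=\varepsilon\cdot\mathrm{id}$.** Let $\kappa=c_1(K_Y)-\psi^*c_1(K_X)$. For $\alpha\in H^2(S,\mathbb Z)$ put
$$u_n(\alpha)=\mu(\alpha)^2-\mu(\alpha^2),\qquad v_n(\alpha)=\psi_*(\kappa\cdot\rho^*\alpha).$$
The relative Wu formula [AH] states that
$$\mathrm{Sq}(\psi_*y)=\psi_*\big(\mathrm{Sq}(y)\cdot W(\psi^*TX-TY)\big),$$
where $W$ is the total Stiefel–Whitney class. Here $W_1=0$ and $W_2=\kappa \bmod 2$. For $y=\rho^*\alpha$, the degree-4 part of the formula shows that
$$u_n(\alpha)+v_n(\alpha)=2w_n(\alpha)$$
for some integral class $w_n(\alpha)$. We now work modulo torsion.

Suppose that $\sigma^*\neq\varepsilon\cdot\mathrm{id}$. Choose a primitive $\alpha$ with $\sigma^*\alpha=-\varepsilon\alpha$, and a class $\beta$ with $\int_S\alpha\beta=1$. The manifolds $X$ and $Y$ have even complex dimension, so $\sigma$ preserves their orientations and commutes with $\psi_*$. Also $\sigma^*\kappa=\varepsilon\kappa$. Thus $u_n(\alpha)$ is invariant and $v_n(\alpha)$ is anti-invariant. Consequently
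$$u_n(\alpha)=w_n(\alpha)+\sigma^*w_n(\alpha),$$
which is divisible by 2 by (F1). We obtain a contradiction by finding a cycle on which $u_n(\alpha)$ takes the value 1.

For $n=2$, the variety $Y$ is the blow-up of $S\times S$ along the diagonal, $\psi$ has degree 2, and $\kappa$ is the class of the exceptional divisor. We have $\psi^*u_2(\alpha)=2\alpha_1\alpha_2$, so
$$\int_{S^{[2]}} u_2(\alpha)u_2(\beta)=\tfrac12\int_Y4\alpha_1\alpha_2\beta_1\beta_2=2,\qquad \int_{S^{[2]}} u_2(\alpha)v_2(\beta)=\int_Y2\alpha_1\alpha_2\,\rho^*\beta\cdot\kappa=0 .$$
The second integral vanishes because the exceptional divisor is contracted in $S\times S$. Hence $\int u_2(\alpha)w_2(\beta)=1$.

For general $n$, let $T\subset S^{[2]}\times S^{[n]}$ be the closure of the graph of the rational map that adds $n-2$ distinct fixed points. Let $q_2,q_n$ be its projections, so that $q_2$ is birational. The class $u_n(\alpha)$ comes from the class $\sum_{i\ne j}\alpha_i\alpha_j$ on $S^{(n)}$. Adding the fixed points defines a morphism $S^{(2)}\to S^{(n)}$, which pulls this class back to $2\alpha_1\alpha_2$. So $q_n^*u_n(\alpha)=q_2^*u_2(\alpha)$ rationally, and
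$$\int_T q_n^*u_n(\alpha)\cdot q_2^*w_2(\beta)=1 .$$
This is the required contradiction.

**(c) Sufficiency for holomorphic $\sigma$.** By assumption $\sigma$ acts trivially on $H^*(S,\mathbb Q)$, which lies in even degrees. By [Na], the space $H^*(X,\mathbb Q)$ is spanned by the images of the spaces $H^*(S^k,\mathbb Q)$ under $\mathrm{Aut}(S)$-invariant algebraic correspondences. So it too lies in even degrees and is fixed by $\sigma$.

Since $H^*(S,\mathbb Z)$ has no 2-torsion, neither does $H^*(X,\mathbb Z)$ [To, Theorem 3.1 and the remark following it]. The Lefschetz formula now gives
$$\dim H^*(X^\sigma,\mathbb F_2)\ \ge\ \chi(X^\sigma)=\dim H^*(X,\mathbb Q)=\dim H^*(X,\mathbb F_2).$$
Hence $X$ is maximal. ∎
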